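\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Rank}{\mathcal{R}}
\newcommand{\Mean}{\mathsf{M}}
\newcommand{\Avg}{\mathsf{A}}

\title{Correlation-Robust Optimal Auctions among All Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer knows the marginal distribution of each bidder's private valuation. She knows neither how the valuations are correlated nor what the bidders believe. Existing solutions to her problem optimize over dominant-strategy mechanisms and, with three or more bidders, only over those that sell to a highest bidder. I solve the problem over \textit{all} mechanisms and for any number $N$ of bidders. If $N\ge3$ and the marginal is regular, with an atom of size at least $a_N\sim e^{-N}$ at the maximum valuation, the optimal revenue guarantee is $E[\Lambda_N(X)]$, where $X$ is a bidder's valuation and $\Lambda_N$ is an explicit convex function. A sequence of \textit{rank auctions}, which do not depend on the marginal, approaches this guarantee in every equilibrium of every common-prior type space. On one worst-case type space, no equilibrium of any mechanism earns more. Without the atom, I give bounds that differ by $O(Ne^{-2N})$ when the density is bounded away from zero. With two bidders, a second-price auction with a random reserve is optimal under an analogous condition. With three or more, every dominant-strategy mechanism is strictly suboptimal.

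\medskip
\noindent\textbf{Keywords:} Robust mechanism design, correlation uncertainty, private values, revenue guarantee, dominant strategies.

\noindent\textbf{JEL Codes:} C72, D44, D82.
\end{abstract}
\newpage

\section{Introduction}\label{s1}

The theory of optimal auctions takes the joint distribution of valuations as given, and its advice depends heavily on that distribution. Independence leads to the auction of \cite{myerson}, while a little correlation leads to the side bets of \cite{cremer}. Yet an auctioneer may have good data on a typical bidder and none on how bidders are related. Building on \cite{carroll}, the papers of \cite{bei}, \cite{heli} and \cite{zhang} therefore judge a mechanism by its lowest revenue over all joint distributions with the known marginal.

The solutions found so far hold within restricted classes. For two bidders, \cite{zhang} shows under conditions on the marginal that a second-price auction with a uniform reserve is the best dominant-strategy mechanism. For three or more, he and \cite{heli} find the best \textit{standard} dominant-strategy mechanism, meaning one that never sells to a bidder who is outbid. These results leave two questions open. How much revenue can the auctioneer guarantee if the format is not chosen for her? And does she lose anything by insisting on dominant strategies?

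In this paper, I answer both questions under conditions of the kind used by \cite{zhang}. The auctioneer may use any mechanism from which a bidder can opt out. Nature chooses the correlation structure, the bidders' beliefs and the equilibrium. Nature must respect the marginal distribution and a common prior, and each bidder knows her own valuation.

The first main result (Theorem \ref{t1}) gives the optimal guarantee in closed form. Normalize the maximum valuation to one. For $N\ge3$, let $a=a_N\in(0,1)$ solve
\begin{equation}\label{ea}
\bigl(1+(N-1)a\bigr)\ln\frac1a=N(1-a),
\end{equation}
put $\kappa=(1-a)^{N-2}(1+(N-1)a)$, and define
\begin{equation}\label{eL}
\Lambda_N(x)=
\begin{cases}
1-(1-x)^N-Nx(1-x)^{N-1} & \text{if } x\le a,\\
1-\kappa(1-x) & \text{if } x\ge a.
\end{cases}
\end{equation}
If the marginal is regular in Myerson's sense and has an atom of size at least $a$ at one, then the optimal guarantee is $E[\Lambda_N(X)]$. The required atom shrinks like $e^{-N}$, and it is already below one percent with five bidders. The theorem also covers the heavy-tailed marginals emphasized by \cite{zhang}. For two bidders the formula holds with $a=1$ and gives his guarantee $E[X^2]$.

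The guarantee is approached by mechanisms that I call \textit{rank auctions}. Each bidder reports a valuation and also chooses a rank. Ranks alone determine who gets an option to buy, and the terms of the option depend on the holder's rank and report. In addition, each bidder makes a side payment that depends on all ranks and on the \textit{other} bidders' reports. Truthful reporting is then strictly optimal whatever the ranks. The side payments remove the effect of correlation among ranks, so that revenue can be bounded as if each bidder faced opponents with independent uniform ranks. The mechanism uses no information about the marginal beyond the maximum valuation.

The worst case is simple. Nature announces a public signal, and given the signal the valuations are independent draws from a shifted equal-revenue distribution. I show that every marginal satisfying the conditions is a mixture of a one-parameter family of such distributions, and that Myerson's revenue equals $E[\Lambda_N(X)]$ on each member of the family.

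The second main result (Theorem \ref{t2}) treats marginals without a large enough atom. Here I obtain two-sided bounds instead of an exact value. For five bidders with uniform valuations, the optimal guarantee lies between $0.4962$ and $0.4965$. The best standard dominant-strategy mechanism guarantees $0.45$, and no mechanism can guarantee more than the mean, $0.5$.

The third main result (Theorem \ref{t3}) concerns dominant strategies. Under the conditions of Theorem \ref{t1}, they cost nothing with two bidders. With three or more, the best guarantee of a dominant-strategy mechanism, standard or not, is strictly below the optimum. This holds even though the dominant-strategy mechanism is evaluated at its truthful equilibrium and the rank auction at its worst one.

Section \ref{s2} sets up the model and Section \ref{s3} explains the method. Section \ref{s4} contains Theorems \ref{t1} and \ref{t2}, Section \ref{s5} contains Theorem \ref{t3}, and Section \ref{s6} concludes. Proofs not given in the text are in the appendices.

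\subsection{Related Literature}

The closest papers are \cite{zhang} and \cite{heli}. I keep their assumption on what the auctioneer knows, and like them I bound revenue by a sum of functions of individual valuations. Their optimal guarantees within the standard class fall short of the mean by an amount of order $1/N$. The guarantee here falls short by $O(e^{-N})$, and it is matched by an upper bound for all mechanisms. \cite{bei} study approximation by simple mechanisms in the same framework. \cite{che} and \cite{kocyigit} assume that only means are known, and they find optimal mechanisms within restricted classes.

\cite{bachrach} ask when a dominant-strategy mechanism achieves the worst-case Bayesian revenue. They show that it does when the auctioneer knows the expected highest or second-highest valuation, with or without correlation. Theorem \ref{t3} shows that this equivalence fails for $N\ge3$ when she knows the marginal. \cite{chungely} and \cite{yamashita} examine foundations for dominant strategies when the joint distribution of valuations is fixed and beliefs vary.

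The solution concept and an important part of the method come from informationally robust auction design \citep{bbm,du,bd21,bd24}. In particular, I borrow from Brooks and Du the idea of bounding revenue through local upward deviations and choosing transfers to solve the resulting difference equation. \cite{bdmean} solve the problem with known expected values and unknown correlation, allowing values to be interdependent. With private values Nature has fewer options, and the auctioneer can exploit this by eliciting valuations. The new steps here are to use the elicited valuations to cancel each bidder's influence on the others, and to construct menus that deliver a convex function of the valuation. Making a report matter for other agents' transfers is a familiar device; see \cite{mezzetti}.

The distributions in my worst case are truncated Pareto distributions with a constant virtual value. \cite{chenyang} identify such distributions as seller-worst signals for independent bidders, extending the equal-revenue construction of \cite{roesler}. The use of majorization to implement an interim allocation follows \cite{hartreny} and \cite{kms}.

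\section{Preliminaries}\label{s2}

\subsection{Environment}
One object is for sale to $N\ge2$ risk-neutral bidders with quasilinear utility. A \textit{type space} consists of measurable sets $T_1,\dots,T_N$, a common prior on their product, and measurable maps $v_i:T_i\to[0,1]$. Bidder $i$ observes her type, and hence her valuation $v_i$. The type space is \textit{conceivable} if every $v_i$ has distribution $F$. There is no other restriction on the correlation of valuations or on what bidders know about each other.

A type space is \textit{conditionally independent} if bidder $i$'s type is $(\theta,z_i)$ and her valuation is $w(\theta,z_i)$, where $\theta$ is a public signal in a Polish space, $w$ is a Borel function, and the $z_i$ are uniform on $(0,1]$ and independent of each other and of $\theta$.

\subsection{Marginal Distribution}
The maximum of the support of $F$ is normalized to one. Let $X$ have distribution $F$, and write $S(x)=\Pr(X\ge x)$ and $\mu=E[X]$. Thus $S(1)$ is the mass at the maximum valuation. I call $F$ \textit{regular} if $1/S$ is convex on $\{x\in[0,1]:S(x)>0\}$. When $F$ has a positive differentiable density $f$, this is Myerson's condition that $x-S(x)/f(x)$ be non-decreasing, because the derivative of that function is $(S^3/f^2)(1/S)''$.

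\subsection{Mechanisms}
A \textit{mechanism} gives each bidder a measurable set of messages. It specifies measurable allocation probabilities $q_i\ge0$ with $\sum_iq_i\le1$, and bounded measurable payments $t_i$. Each bidder must have an \textit{opt-out} message, at which her payment is at most zero whatever the others send. An \textit{equilibrium} on a type space is a profile of behavioral strategies from which no bidder can deviate to raise her ex ante expected payoff.

A mechanism should not score well merely because it has no equilibrium. I call it \textit{admissible} if it has an equilibrium on every conditionally independent type space. All finite mechanisms are admissible (see Appendix \ref{aexist}), and so are mechanisms with dominant strategies.

\subsection{Objective Function}
The \textit{revenue guarantee} $REG(\mathcal M)$ of a mechanism $\mathcal M$ is the infimum of expected revenue over all conceivable type spaces and all equilibria on them. Mediated play is included, since a mediator's recommendations can be made part of the types. The optimal guarantee is
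\[
V_N(F)=\sup_{\mathcal M\text{ admissible}}REG(\mathcal M).
\]

\section{Methodology and Preliminary Analysis}\label{s3}

I construct mechanisms that earn almost a target amount in every equilibrium of every conceivable type space. I also construct one conceivable, conditionally independent type space on which no equilibrium of any mechanism earns more than the target. Together these identify $V_N(F)$. They also show that the value would not change if the auctioneer could select the equilibrium.

The mechanisms are built from a distribution of prices. For $N\ge3$, take $a$ and $\kappa$ from the introduction. For $N=2$, put $a=1$ and use only the first line of \eqref{eL} and of the next display. Define
\[
H(x)=
\begin{cases}
1-(1-x)^{N-1} & \text{if } x\le a,\\
1+\frac{\kappa}{N}\ln x & \text{if } x\ge a,
\end{cases}
\qquad\qquad
\lambda(v)=\int_0^v x\,dH(x).
\]
So $\lambda(v)$ is the expected payment of a single buyer with valuation $v$ who faces a price drawn from $H$.

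\begin{lemma}\label{l1}
\begin{enumerate}
\item[(i)] For $N\ge3$, equation \eqref{ea} has a unique root $a\in(0,1)$. It satisfies $a<(N-1)^{-2}$ and $e^{-N}<a<10e^{-N}$, and $ae^N\to1$ as $N\to\infty$.
\item[(ii)] $H$ is a continuous, strictly increasing distribution function on $[0,1]$. The function $\lambda$ is convex, and $N\lambda=\Lambda_N$.
\item[(iii)] For every $z\in[0,1]$,
\begin{equation}\label{emaj}
\int_0^z\bigl(1-H(x)\bigr)\,dx\le\int_0^z(1-x)^{N-1}\,dx,
\end{equation}
with equality if $z\le a$ or $z=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{aa}.
\end{proof}

The type space is built from a family of distributions $G_y$, indexed by their lowest valuation $y\in[0,1]$. Put $p=p(y)=\min\{y,a\}$. Put $c=c(y)=0$ if $y\le a$, and $c=(y-a)/(1-a)$ if $y>a$. Let $G_y$ be the distribution of
\[
v(y,z)=c+(1-c)\min\{1,p/z\},\qquad z\text{ uniform on }(0,1].
\]
Its survival function $S_y$ equals one on $[0,y]$ and $(y-c)/(x-c)$ for $x\in(y,1]$. For $0<y<1$ there is an atom of size $p$ at one, and every other valuation has virtual value $c$. The extreme members $G_0$ and $G_1$ are point masses. Define
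\[
R(y)=1-(1-c)(1-p)^N,
\]
the expected highest virtual value of $N$ independent draws from $G_y$.

\begin{proposition}\label{p1}
\begin{enumerate}
\item[(i)] $\int\Lambda_N\,dG_y=R(y)$ for every $y\in[0,1]$.
\item[(ii)] Consider a conditionally independent type space with valuations $s\,v(y,z_i)+e(\theta,z_i)$. Here $s\in(0,1]$ is a constant, $y$ is a function of $\theta$, and $e\ge0$ is non-increasing in $z_i$. In every equilibrium of every mechanism, expected revenue is at most $sE[R(y)]+NE[e]$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{aa}.
\end{proof}

Part (ii) is a version of Myerson's bound. Theorem \ref{t1} uses it with $s=1$ and $e=0$.

\section{Main Results}\label{s4}

Section \ref{s41} determines the optimal guarantee under a shape condition and a probability mass condition. Section \ref{s42} drops the second condition.

\subsection{Any Number of Bidders}\label{s41}

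I define the mechanism, the type space and the conditions, then state the theorem and prove it through three propositions.

\textit{The rank auction} $\Rank_K$, for an integer $K\ge2$, is defined as follows. Bidder $i$ sends a report $r_i\in[0,1]$ and a rank $k_i\in\{0,\dots,K-1\}$. Write $k=(k_1,\dots,k_N)$ and $\zeta_l=1-l/K$ for $l=0,\dots,K$. The mechanism has four parts.

\medskip\noindent\textit{1. The contest.} Let
\[
Q_l=K\int_{\zeta_{l+1}}^{\zeta_l}\bigl(1-H(x)\bigr)dx,\qquad
Q^*_l=K\int_{\zeta_{l+1}}^{\zeta_l}(1-x)^{N-1}dx .
\]
Both are positive and increasing in $l$. By \eqref{emaj}, $\sum_{l'\ge l}Q_{l'}\le\sum_{l'\ge l}Q^*_{l'}$ for every $l$, with equality at $l=0$. That is, $Q^*$ majorizes $Q$. By the theorem of \cite{hlp}, there is then a doubly stochastic matrix $D$ with $Q=DQ^*$. Each bidder independently receives a priority drawn from row $k_i$ of $D$. The highest priority wins, with ties broken uniformly. Let $\chi_i(k)$ be the probability that $i$ wins.

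If the opponents' ranks are independent and uniform, so are their priorities, and priority $l$ then wins with probability $Q^*_l$. Hence
\begin{equation}\label{einterim}
\text{the average of $\chi_i(l,k_{-i})$ over all $k_{-i}$ is }Q_l .
\end{equation}

\noindent\textit{2. The option.} Attach to rank $l$ the menu
\[
q_l(r)=H(r)-H(r\zeta_l),\qquad t_l(r)=\lambda(r)-\frac{\lambda(r\zeta_l)}{\zeta_l},\qquad U_l(r)=rq_l(r)-t_l(r).
\]
Integration by parts gives
\begin{equation}\label{eU}
U_l(r)=\int_{\zeta_l}^1\frac{\lambda(rx)}{x^2}\,dx,\qquad U_l'=q_l .
\end{equation}
Since $\lambda$ is convex, so is $U_l$. Therefore $q_l$ is non-decreasing, and $r=v$ maximizes $vq_l(r)-t_l(r)$. Also $q_l(r)\le q_l(1)=1-H(\zeta_l)\le Q_l$.

If $i$ wins the contest, she gets the object with probability $q_{k_i}(r_i)/Q_{k_i}$ and pays $t_{k_i}(r_i)/Q_{k_i}$. Her expected payment for the option, and her expected utility from it when her report is true, are
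\[
P_i(r_i,k)=\chi_i(k)\frac{t_{k_i}(r_i)}{Q_{k_i}},\qquad W_i(r_i,k)=\chi_i(k)\frac{U_{k_i}(r_i)}{Q_{k_i}} .
\]

\noindent\textit{3. The side payments.} For a function $g$ of the rank profile, define
\begin{gather*}
\nabla_jg(k)=(K-1-k_j)\bigl[g(k_j+1,k_{-j})-g(k)\bigr],\\
\Mean_jg(k)=\frac1K\sum_{l=0}^{K-1}g(l,k_{-j}),\qquad
\Avg_jg(k)=\frac1{K-k_j}\sum_{l=k_j}^{K-1}g(l,k_{-j}),
\end{gather*}
with $\nabla_jg=0$ at $k_j=K-1$. Put $h_l=H(\zeta_l)-H(\zeta_{l+1})$, so that $\sum_lh_l=1$. For $j\ne i$, let
\[
\Psi_i=P_i+\nabla_iW_i,\qquad
\Delta_{ij}=(\mathrm{Id}-\Mean_j)\Bigl(\prod_{n<j,\ n\ne i}\Mean_n\Bigr)\Psi_i .
\]
These depend on the reports only through $r_i$. Bidder $j$ makes the side payment
\[
B_j(r_{-j},k)=\Avg_j\Bigl[h_{k_j}-\frac1K-\sum_{i\ne j}\Delta_{ij}\Bigr],
\]
which may be negative. It does not depend on her own report.

\medskip\noindent\textit{4. The posted price.} With probability $1/K$, parts 1--3 are discarded. Instead, a uniformly chosen bidder is assigned a price uniform on $[0,1]$, and she buys if her report is at least that price.

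\medskip
The message $(r_j,k_j)=(0,0)$ is an opt-out message. Indeed $t_0=0$. At $k_j=0$ the operator $\Avg_j$ agrees with $\Mean_j$, which annihilates the bracket defining $B_j$.

\textit{The type space} $\mathcal T^*$ is defined whenever $F=\int G_y\,d\nu(y)$ for a probability measure $\nu$. The public signal $y$ is drawn from $\nu$, and bidder $i$'s valuation is $v(y,z_i)$. This type space is conceivable and conditionally independent.

\textit{The robust regularity conditions} for $N\ge3$ have two parts.
\begin{itemize}
\item The \textit{shape condition}: either $F$ is regular, or it has a density $f$ on $[0,1)$ with $x^2f(x)$ non-decreasing.
\item The \textit{probability mass condition}: $S(1)\ge aS(a)$.
\end{itemize}
The second part says that a monopolist earns at least as much from the price one as from the price $a$. It holds whenever $S(1)\ge a$. For $N=2$, the conditions are that $F$ has a density $f$ on $[0,1)$ with $x^2f(x)$ non-decreasing, and that $S(1)\ge f(1-)$.

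\begin{theorem}\label{t1}
Let $N\ge2$, and let $F$ satisfy the robust regularity conditions. Then
\[
V_N(F)=E[\Lambda_N(X)].
\]
The rank auction $\Rank_K$ is admissible and guarantees at least $V_N(F)-(N+1)/K$. The type space $\mathcal T^*$ is well defined, and no equilibrium of any mechanism on $\mathcal T^*$ yields more than $V_N(F)$.
\end{theorem}

I start with the guarantee, which requires no condition on the marginal.

\begin{proposition}\label{p2}
For every distribution $F$ on $[0,1]$, $REG(\Rank_K)\ge E[\Lambda_N(X)]-(N+1)/K$.
\end{proposition}

\begin{proof}
Fix a conceivable type space and an equilibrium of $\Rank_K$.

\textit{Step 1: reports are truthful.} Fix all ranks and the other bidders' reports. Bidder $i$'s report affects neither the contest nor her side payment, and $r_i=v_i$ is optimal in the option. Her expected payoff from part 4 is $(v_ir_i-r_i^2/2)/(NK)$. So replacing $r_i$ by $v_i$ gains at least $(v_i-r_i)^2/(2NK)$. Hence $r_i=v_i$ almost surely.

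\textit{Step 2: raising one's rank does not pay.} Suppose that bidder $i$ follows her strategy and then raises her rank by one with probability $(K-1-k_i)/K$. Her gain is a positive multiple of $E[\nabla_i(W_i-B_i)]$, so this expectation is at most zero. The expected revenue $\rho$ from parts 1--3 therefore satisfies
\begin{equation}\label{eobed}
\rho=E\sum_i(P_i+B_i)\ \ge\ E\sum_i\bigl[\Psi_i+B_i-\nabla_iB_i\bigr].
\end{equation}

\textit{Step 3: the side payments separate the bidders.} For every $g$,
\[
\Avg_jg-\nabla_j\Avg_jg=(K-k_j)\Avg_jg(k)-(K-1-k_j)\Avg_jg(k_j+1,k_{-j})=g .
\]
Thus $B_j-\nabla_jB_j=h_{k_j}-1/K-\sum_{i\ne j}\Delta_{ij}$. For fixed $i$, the sum $\sum_{j\ne i}\Delta_{ij}$ telescopes to $\Psi_i$ minus its average over $k_{-i}$. By \eqref{einterim}, that average is $\psi(v_i,k_i)$, where
\[
\psi(v,l)=t_l(v)+K\zeta_{l+1}\bigl[U_{l+1}(v)-U_l(v)\bigr]
\]
and the second term is zero for $l=K-1$. So, at every profile of valuations and ranks,
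\begin{equation}\label{esep}
\sum_i\bigl[\Psi_i+B_i-\nabla_iB_i\bigr]=\sum_i\Bigl[\psi(v_i,k_i)+h_{k_i}-\frac1K\Bigr].
\end{equation}

\textit{Step 4: the menus deliver $\lambda$.} For $l<K-1$, \eqref{eU} and the monotonicity of $\lambda$ give
\[
K\zeta_{l+1}\bigl[U_{l+1}(v)-U_l(v)\bigr]\ge K\zeta_{l+1}\lambda(v\zeta_{l+1})\Bigl(\frac1{\zeta_{l+1}}-\frac1{\zeta_l}\Bigr)=\frac{\lambda(v\zeta_{l+1})}{\zeta_l}.
\]
For $l=K-1$, the first and last expressions are both zero. Since $\lambda$ is increasing and convex, and $v\le1$,
\[
\lambda(v\zeta_l)-\lambda(v\zeta_{l+1})\le\lambda(\zeta_l)-\lambda(\zeta_{l+1})=\int_{\zeta_{l+1}}^{\zeta_l}x\,dH(x)\le\zeta_lh_l .
\]
Combining these with the definition of $t_l$ yields
\begin{equation}\label{epsi}
\psi(v,l)\ge\lambda(v)-h_l\qquad\text{for all $v$ and $l$.}
\end{equation}

By \eqref{eobed}--\eqref{epsi}, $\rho\ge E\sum_i\lambda(v_i)-N/K=E[\Lambda_N(X)]-N/K$. Part 4 yields non-negative revenue, so total expected revenue is at least $(1-1/K)\rho$. The claim follows because $\Lambda_N\le1$.
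\end{proof}

The proof does not claim that ranks are uniform or independent in equilibrium. Identity \eqref{esep} holds at every profile, so their joint distribution is irrelevant. Private values enter in Step 1. Bidder $j$'s side payment must offset her influence on bidder $i$, and that influence depends on $v_i$. The auctioneer can learn $v_i$ because bidder $i$ knows it.

\begin{proposition}\label{p3}
The rank auction $\Rank_K$ is admissible.
\end{proposition}
\begin{proof}
See Appendix \ref{aexist}.
\end{proof}

\begin{proposition}\label{p4}
If $F$ satisfies the robust regularity conditions, then $F=\int G_y\,d\nu(y)$ for some probability measure $\nu$ on $[0,1]$.
\end{proposition}
\begin{proof}
See Appendix \ref{adec}.
\end{proof}

For regular $F$, the idea is to peel off members of the family, starting from the lowest valuation. Each $1/S_y$ is affine on its support, and this makes the remainder regular again. The probability mass condition ensures that the atom at one is not used up too early.

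\begin{proof}[Proof of Theorem \ref{t1}]
Propositions \ref{p2} and \ref{p3} give $V_N(F)\ge E[\Lambda_N(X)]$. By Proposition \ref{p4}, $\mathcal T^*$ is well defined. By Proposition \ref{p1}, every equilibrium of every mechanism on $\mathcal T^*$ yields at most
\[
\int R(y)\,d\nu(y)=\iint\Lambda_N\,dG_y\,d\nu(y)=E[\Lambda_N(X)].
\]
Every admissible mechanism has an equilibrium on $\mathcal T^*$, so $V_N(F)\le E[\Lambda_N(X)]$.
\end{proof}

\begin{example}
Take any regular distribution on $[0,\infty)$, such as a uniform or an exponential distribution. Cap it at a point that is reached with probability at least $a_N$, and rescale. The result satisfies the conditions for $N\ge3$.
\end{example}

\begin{example}
Take a density $f$ on $(0,\infty)$ with $x^2f(x)$ non-decreasing, and cap the distribution at one. These are the heavy-tailed examples of \cite{zhang}. Here $S(x)\ge xf(x)$, so $xS(x)$ is non-decreasing, and the conditions hold for every $N\ge2$.
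\end{example}

\begin{example}
Let $F$ have density $3/4$ on $[0,1)$ and an atom of size $1/4$ at one, so that $\mu=0.625$. The table compares $V_N(F)$ with $E[X^{N/(N-1)}]$, the best guarantee of a standard dominant-strategy mechanism \citep[Theorem 2]{zhang}.
\begin{center}
\begin{tabular}{ccccc}
\hline
$N$ & $a_N$ & $\kappa$ & Best standard & $V_N(F)$\\
\hline
3 & 0.1166 & 1.0894 & 0.5500 & 0.5949\\
4 & 0.0275 & 1.0238 & 0.5714 & 0.6163\\
5 & 0.0082 & 1.0076 & 0.5833 & 0.6222\\
\hline
\end{tabular}
\end{center}
\end{example}

\begin{remark}\label{r1}
Let $N\ge3$. By convexity, $\Lambda_N(x)\ge1-\kappa(1-x)$ on all of $[0,1]$, and $\kappa\le e^a$. So for \textit{every} marginal,
\[
\mu-(e^{a_N}-1)(1-\mu)\le V_N(F)\le\mu .
\]
The upper bound holds because Nature can make all valuations equal.
\end{remark}

\subsection{When the Probability Mass Condition Fails}\label{s42}

If the atom at one is too small, the auctioneer can create one by treating all valuations above a cap $s$ alike. The \textit{$s$-scaled rank auction} is $\Rank_K$ with the menus
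\[
q_l^s(r)=q_l(\min\{r/s,1\}),\qquad t_l^s(r)=s\,t_l(\min\{r/s,1\}).
\]
Its side payments are computed from these menus, with $h_{k_j}-1/K$ multiplied by $s$. Define
\[
L(s)=s\,E\bigl[\Lambda_N(\min\{X/s,1\})\bigr].
\]

\begin{theorem}\label{t2}
Let $N\ge3$, let $F$ satisfy the shape condition, and let $s\in(0,1]$ satisfy $S(s)\ge aS(as)$. Then
\[
L(s)\le V_N(F)\le L(s)+NE[(X-s)^+].
\]
The $s$-scaled rank auction is admissible and guarantees at least $L(s)-(N+1)/K$.
\end{theorem}
\begin{proof}
See Appendix \ref{at2}.
\end{proof}

If the probability mass condition fails, then $S(1)<a$, and one can choose $s$ with $S(s)=a$. The bounds then differ by at most $Na(1-s)$. For a fixed $F$ whose density is bounded away from zero near one, this is $O(Ne^{-2N})$.

\begin{example}
For the uniform distribution one may take $s=1/(1+a)$. With five bidders, Theorem \ref{t2} gives $0.4962\le V_5(F)\le0.4965$. The best standard dominant-strategy mechanism guarantees $0.45$ \citep{heli,zhang}.
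\end{example}

\section{Robust Dominance over Dominant-Strategy Mechanisms}\label{s5}

A \textit{dominant-strategy mechanism} is a direct mechanism in which truthful reporting is optimal, and gives a non-negative payoff, whatever the others report. Following \cite{zhang}, I evaluate it at truthful reports and take the infimum of expected revenue over joint distributions with marginal $F$. Let $V^{DS}_N(F)$ be the supremum of this guarantee over all dominant-strategy mechanisms, standard or not.

\begin{theorem}\label{t3}
Let $F$ satisfy the robust regularity conditions, and let $\nu$ be as in Proposition \ref{p4}.
\begin{enumerate}
\item[(i)] If $N=2$, then $V_2^{DS}(F)=V_2(F)=E[X^2]$. The second-price auction with a uniform reserve attains this value.
\item[(ii)] If $N\ge3$ and $F$ is not a point mass, then $V_N^{DS}(F)<V_N(F)$. More precisely,
\begin{equation}\label{egap}
V_N(F)-V_N^{DS}(F)\ge\int(1-c)(1-p)^2\Bigl[\frac1{1+(N-2)p}-(1-p)^{N-2}\Bigr]d\nu(y)>0 .
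\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{ac}.
\end{proof}

The guarantee of the auction in part (i) is due to \cite{zhang}. What is added is that no other mechanism does better, with or without dominant strategies. My two-bidder condition $S(1)\ge f(1-)$ is stronger than his, which is $S(1)\ge\int_0^1x^2f(x)\,dx$.

To understand part (ii), consider a profile in $\mathcal T^*$ at which two bidders have valuation one and a third has a lower valuation. The auctioneer earns one there, so from Nature's point of view the low valuation is wasted. Against a dominant-strategy mechanism, Nature can remove such profiles and use the low valuations where they reduce revenue. She can do this without changing any bidder's conditional distribution given that all her opponents are below one. The change does alter the bidders' beliefs, however, and a mechanism with side payments can profit from that. With two bidders there are no such profiles to remove.

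\section{Concluding Remarks}\label{s6}

This paper determines how much revenue an auctioneer can guarantee from the marginal distribution alone, for any number of bidders and with no restriction on the format. The answer has a simple reading. Since $E[\Lambda_N(X)]=NE[\lambda(X)]$, she earns as much as if she had $N$ objects and offered one to each bidder at a price drawn from $H$. With three or more bidders, this requires giving up dominant-strategy mechanisms.

The result has limits. The optimal guarantee is approached as the number of ranks grows, and I do not show that a single mechanism attains it. The rank auction relies on equilibrium play under a common prior. It also secures participation through an opt-out message and not ex post, and Theorem \ref{t3} does not separate the cost of ex post incentive constraints from that of ex post participation. The exact value for atomless marginals remains open. So does the exact value of $V_N^{DS}(F)$ for $N\ge3$, asked for by \cite{zhang}, for which \eqref{egap} gives an upper bound.

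\appendix

\section{Proofs for Section \ref{s3}}\label{aa}

\subsection{Proof of Lemma \ref{l1}}
For $N=2$ we have $H(x)=x$ and $\lambda(v)=v^2/2$, and the claims are immediate. Let $N\ge3$.

(i) Put $g(x)=\ln(1/x)-N(1-x)/(1+(N-1)x)$. Then $g(0+)=\infty$, $g(1)=0$, and
\[
g'(x)=\frac{(1-x)\bigl((N-1)^2x-1\bigr)}{x\,(1+(N-1)x)^2}.
\]
So $g$ decreases strictly up to $(N-1)^{-2}$ and then increases strictly to zero. It has one root $a$ in $(0,1)$, and $a<(N-1)^{-2}$. Equation \eqref{ea} can be written as
\[
\ln(ae^N)=\frac{N^2a}{1+(N-1)a}.
\]
The right side is positive and less than $N^2/(N-1)^2\le9/4$. Hence $1<ae^N<e^{9/4}<10$. It follows that $N^2a\to0$, and so $ae^N\to1$.

(ii) By \eqref{ea}, $(\kappa/N)\ln(1/a)=(1-a)^{N-1}$, so $H$ is continuous at $a$. It is strictly increasing from $H(0)=0$ to $H(1)=1$. On $(0,a)$ we have $\lambda'(x)=(N-1)x(1-x)^{N-2}$, which is increasing because $a<1/(N-1)$. On $(a,1)$ we have $\lambda'=\kappa/N$. The inequality $\lambda'(a-)\le\kappa/N$ reduces to $(N-1)^2a\le1$. So $\lambda$ is convex.

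The two branches of \eqref{eL} agree at $a$, by the definition of $\kappa$. The functions $\Lambda_N$ and $N\lambda$ vanish at zero and have the same derivative, so they are equal.

(iii) Let $d(z)$ be the right side of \eqref{emaj} minus the left side. Clearly $d=0$ on $[0,a]$. Also $d(1)=0$, because $\int_0^1(1-H)=\lambda(1)=1/N$. On $[a,1]$,
\[
d'(z)=(1-z)^{N-1}+\frac\kappa N\ln z,\qquad zd''(z)=\frac\kappa N-(N-1)z(1-z)^{N-2}.
\]
The function $z(1-z)^{N-2}$ is single-peaked, so $\{d''<0\}$ is an interval. Thus $d'$ rises, then falls, then rises. Since $d'(a)=d'(1)=0$, it is first non-negative and then non-positive. As $d(a)=d(1)=0$, this gives $d\ge0$. \qed

\subsection{Proof of Proposition \ref{p1}}
(i) For $y\le a$, we have $xS_y(x)=\min\{x,y\}$. Hence
\[
\int\lambda\,dG_y=\int_0^1\min\{x,y\}\,dH(x)=\int_0^y(1-H)=\frac{1-(1-y)^N}{N}
\]
by Lemma \ref{l1}(iii). For $y>a$, we have $v(y,z)=c+(1-c)v(a,z)$. Since $\Lambda_N$ is affine on $[a,1]$ and $\Lambda_N(1)=1$, it follows that $\int\Lambda_N\,dG_y=c+(1-c)R(a)=R(y)$.

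(ii) Write $w(\theta,z)=s\,v(y,z)+e(\theta,z)$. Fix an equilibrium and a bidder $i$. Let $\bar q(\theta,z)$ and $\bar t(\theta,z)$ be her expected allocation and payment when her type is $(\theta,z)$. Given $\theta$, the others' messages are independent of $z_i$. So any type with the same $\theta$ obtains this allocation and payment by imitating $(\theta,z)$.

For $\delta\in(0,1)$, let type $(\theta,z)$ imitate $(\theta,z/\delta)$ if $z\le\delta$, and opt out otherwise. This deviation is unprofitable, so after a change of variable,
\[
E\bigl[w(\theta,z)\bar q(\theta,z)-\bar t(\theta,z)\bigr]\ge\delta\,E\bigl[w(\theta,\delta z)\bar q(\theta,z)-\bar t(\theta,z)\bigr].
\]
Rearranging, and using $e(\theta,\delta z)\ge e(\theta,z)$,
\[
E[\bar t\,]\le E\Bigl[\Bigl(s\,\frac{v(y,z)-\delta v(y,\delta z)}{1-\delta}+e(\theta,z)\Bigr)\bar q(\theta,z)\Bigr].
\]
The fraction is the slope of $z\mapsto zv(y,z)=cz+(1-c)\min\{z,p\}$ over $[\delta z,z]$. It lies in $[0,1]$, and as $\delta\uparrow1$ it tends to $\phi(y,z)=c+(1-c)\mathbf 1\{z\le p\}$. By dominated convergence,
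\begin{equation}\label{evv}
E[\bar t\,]\le E\bigl[(s\phi+e)\,\bar q\,\bigr].
\end{equation}
Summing over bidders and using $\sum_iq_i\le1$, revenue is at most $sE[\max_i\phi(y,z_i)]+NE[e]$. Finally, $E[\max_i\phi(y,z_i)\mid\theta]=R(y)$. \qed

\section{Proofs for Section \ref{s4}}\label{ab}

\subsection{Proof of Proposition \ref{p3}}\label{aexist}
A truthful report is optimal with every rank. So it suffices to find an equilibrium of the game in which reports are truthful and bidders choose only ranks. This game has finitely many actions, and its payoffs are continuous in the valuations. The argument below applies to any such game, and hence also to any finite mechanism.

Let $\mathcal W$ be the set of measurable functions from $(0,1]$ to $[0,1]$, with the $L^1$ metric. Let $\Sigma$ be the set of measurable maps from $(0,1]$ to mixed actions, with the weak$^*$ topology of $L^\infty$. It is compact and metrizable. Each $w\in\mathcal W$ defines a game with independent uniform types $z_i$ and valuations $w(z_i)$. A Bayesian game with finitely many actions, bounded payoffs and independent types has an equilibrium \citep{mw}.

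Ex ante payoffs are continuous on $\Sigma^N$, as one sees by approximating the payoff functions in $L^1$ by sums of products of functions of the individual $z_i$. They are also continuous in $w$, uniformly over $\Sigma^N$. So the equilibrium correspondence from $\mathcal W$ to $\Sigma^N$ has a closed graph and non-empty values. By the Kuratowski--Ryll-Nardzewski theorem, it has a Borel selection.

Compose this selection with the Borel map $\theta\mapsto w(\theta,\cdot)$. Taking limits of averages over dyadic intervals gives versions of the strategies that are jointly measurable in $(\theta,z_i)$. They form an equilibrium for each $\theta$, and hence on the whole type space. \qed

\subsection{Proof of Proposition \ref{p4}}\label{adec}
Let $\mathcal C$ be the set of measures $\int G_y\,d\nu(y)$, where $\nu$ is a finite measure on $[0,1]$. The map $y\mapsto G_y$ is weakly continuous, so $\mathcal C$ is a weakly closed convex cone. I show that $F\in\mathcal C$. For $N\ge3$, I use the identity
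\begin{equation}\label{etop}
S_y(1)=aS_y(a)\qquad\text{for every }y<1,
\end{equation}
which follows directly from the formula for $S_y$.

\medskip\noindent\textit{Case 1: $N\ge3$ and $F$ is regular.} The probability mass condition gives $S(1)>0$, so $1/S$ is convex on $[0,1]$. Fix a grid $0=x_0<x_1<\dots<x_n=1$ that contains $a$. I construct weights $m_j\ge0$ such that $S=\sum_jm_jS_{x_j}$ at every grid point. The weights then sum to $S(0)=1$, and the mixtures converge weakly to $F$ as the mesh goes to zero. This will prove $F\in\mathcal C$.

All functions in the rest of this case are restricted to the grid. Put $m_0=1-S(x_1)$, and write $T_j=S-\sum_{l<j}m_lS_{x_l}$ for the remainder. I show by induction on $j\ge1$ that, until the remainder vanishes identically, it has three properties:
\begin{enumerate}
\item[(a)] $T_j$ is constant on $\{x_0,\dots,x_j\}$;
\item[(b)] $T_j>0$, and $1/T_j$ is convex and non-decreasing on $\{x_j,\dots,x_n\}$;
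\item[(c)] $T_j(1)\ge aT_j(a)$.
\end{enumerate}
These hold for $j=1$, because $T_1=S$ on $\{x_1,\dots,x_n\}$ and $T_1(0)=S(x_1)$.

Suppose they hold for some $j<n$. Put $\sigma=S_{x_j}$, and define
\[
m^*=\frac{T_j(x_j)-T_j(x_{j+1})}{1-\sigma(x_{j+1})}\ge0,\qquad T^m=T_j-m\sigma\quad\text{for }m\in[0,m^*].
\]
Each $T^m$ satisfies (a), and it satisfies (c) by \eqref{etop}. Also $T^m(x_j)\ge T^m(x_{j+1})$, with equality at $m=m^*$.

Whenever $T^m>0$, it also satisfies (b). To see this, write $1/T^m=\Phi(1/T_j,1/\sigma)$, where
\[
\Phi(\alpha,\beta)=\alpha+\frac{m\alpha^2}{\beta-m\alpha}.
\]
On the convex set $\{\alpha>0,\ \beta>m\alpha\}$, the function $\Phi$ is convex and is increasing in $\alpha$. On $\{x_j,\dots,x_n\}$, the function $1/T_j$ is convex and $1/\sigma$ is affine. So $1/T^m$ is convex there. Its first increment is non-negative, so it is non-decreasing.

If $T^m>0$ for all $m\in[0,m^*]$, take $m_j=m^*$. Then $T_{j+1}=T^{m^*}$ satisfies (a)--(c) with $j+1$ in place of $j$.

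Otherwise, let $\bar m>0$ be the smallest $m$ at which $T^m$ has a zero. By continuity, $T^{\bar m}$ is non-negative and non-increasing, so it vanishes at one. By (c) it vanishes at $a$, and hence at $x_{n-1}\ge a$. The function $1/T_j-1/(\bar m\sigma)$ is therefore convex and non-positive on $\{x_j,\dots,x_n\}$, and it is zero at the last two points. A convex function that vanishes at the last two points is non-negative at the earlier ones, so it is identically zero. With (a), this gives $T^{\bar m}\equiv0$. Take $m_j=\bar m$ and set all later weights to zero.

If the induction reaches $j=n$, then $T_n$ is a positive constant. Since $S_1\equiv1$, take $m_n$ to be that constant.

\medskip
In the two remaining cases, $\eta(x)=x^2f(x)$ is non-decreasing. Take it to be right-continuous. Integrability of $f$ forces $\eta(0+)=0$. Let $\gamma_y$ be the measure with density $x^{-2}$ on $[y,1)$. Then the restriction of $F$ to $[0,1)$ is
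\begin{equation}\label{eeta}
F|_{[0,1)}=\int_{(0,1)}\gamma_y\,d\eta(y).
\end{equation}

\noindent\textit{Case 2: $N=2$.} Here $G_y=y(\gamma_y+\delta_1)$, where $\delta_1=G_1$ is the point mass at one. By \eqref{eeta},
\[
F=\int_{(0,1)}G_y\,\frac{d\eta(y)}y+\bigl(S(1)-f(1-)\bigr)G_1\in\mathcal C .
\]

\noindent\textit{Case 3: $N\ge3$ and $x^2f(x)$ is non-decreasing.} For a finite measure $\gamma$ on $[0,1)$, define the linear map
\[
J\gamma=\gamma+\frac a{1-a}\,\gamma([a,1))\,\delta_1 .
\]
By \eqref{etop}, $J(G_y|_{[0,1)})=G_y$ for $y<1$, while $G_1|_{[0,1)}=0$. So $J(G|_{[0,1)})\in\mathcal C$ for every $G\in\mathcal C$.

The distribution $y(\gamma_y+\delta_1)$ has survival function $\min\{1,y/x\}$. It is regular and satisfies the probability mass condition, so it lies in $\mathcal C$ by Case 1. Hence $J\gamma_y\in\mathcal C$. Since $\mathcal C$ is a closed convex cone, \eqref{eeta} gives $J(F|_{[0,1)})\in\mathcal C$. Finally,
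\[
F=J(F|_{[0,1)})+\frac{S(1)-aS(a)}{1-a}\,G_1\in\mathcal C. \eqno\qed
\]

\subsection{Proof of Theorem \ref{t2}}\label{at2}
\textit{Lower bound.} Write $\hat v=\min\{v/s,1\}$. The scaled menu has indirect utility
\[
U_l^s(v)=sU_l(\hat v)+(v-s)^+q_l(1),
\]
which is convex with derivative $q_l^s\le Q_l$. So the scaled mechanism is feasible, Steps 1--3 in the proof of Proposition \ref{p2} apply, and so does the proof of Proposition \ref{p3}. In Step 3, the term $h_l-1/K$ is multiplied by $s$, and $\psi$ is replaced by
\[
\psi^s(v,l)=s\,\psi(\hat v,l)+(v-s)^+K\zeta_{l+1}\bigl[q_{l+1}(1)-q_l(1)\bigr]\ge s\,\psi(\hat v,l).
\]
The inequality holds because $q_l(1)=1-H(\zeta_l)$ increases with $l$. By \eqref{epsi}, revenue is at least $(1-1/K)(L(s)-sN/K)\ge L(s)-(N+1)/K$.

\textit{Upper bound.} The variable $\min\{X/s,1\}$ has survival function $S(sx)$ on $[0,1]$. Its distribution inherits the shape condition, and it satisfies the probability mass condition by the choice of $s$. By Proposition \ref{p4}, it equals $\int G_y\,d\nu(y)$ for some $\nu$.

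Let the public signal be $\theta=(y,\omega)$, where $y$ has distribution $\nu$ and $\omega$ is an independent draw of $X-s$ conditional on $X\ge s$. Give bidder $i$ the valuation
\[
s\,v(y,z_i)+e(\theta,z_i),\qquad e(\theta,z)=\omega\,\mathbf 1\{v(y,z)=1\}.
\]
This valuation has distribution $F$. The function $e$ is non-increasing in $z$, and $E[e]=E[(X-s)^+]$. By Proposition \ref{p1}, every equilibrium of every mechanism yields at most $L(s)+NE[(X-s)^+]$. \qed

\section{Proof for Section \ref{s5}: Theorem \ref{t3}}\label{ac}

(i) With a uniform reserve, the second-price auction earns $(v_1^2+v_2^2)/2$ in expectation at truthful bids. So it guarantees $E[X^2]=E[\Lambda_2(X)]$. Truthful reporting is an equilibrium of any dominant-strategy mechanism on $\mathcal T^*$, so the bound in Theorem \ref{t1} gives $V_2^{DS}(F)\le E[X^2]$.

(ii) Fix $y\in(0,1)$, and let $G_y^-$ be $G_y$ conditioned on a valuation below one. Put
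\[
\alpha=\frac{(1-p)^2}{1+(N-2)p},\qquad\beta=\frac{p\,\alpha}{1-p}\le p .
\]
Define a joint distribution $\pi_y$ as follows.
\begin{itemize}
\item With probability $\alpha$, all valuations are independent draws from $G_y^-$.
\item For each $i$, with probability $\beta$, bidder $i$ has valuation one and the others have independent draws from $G_y^-$.
\item With probability $p-\beta$, all valuations equal one.
\end{itemize}
Since $\alpha+(N-1)\beta=1-p$, these probabilities sum to one and each marginal is $G_y$.

Take any dominant-strategy mechanism and any bidder $i$. Suppose first that all coordinates of $v_{-i}$ are below one. Because $\beta/\alpha=p/(1-p)$, the conditional distribution of $v_i$ is $G_y$. With $v_{-i}$ fixed, bidder $i$ faces a truthful, individually rational menu, so the argument leading to \eqref{evv} applies. It bounds her conditional expected payment by that of $\phi\,q_i$, where $\phi=c$ if $v_i<1$ and $\phi=1$ if $v_i=1$. If instead some coordinate of $v_{-i}$ equals one, individual rationality gives $t_i\le q_i$.

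In these bounds, each $q_i$ has coefficient $c$ at profiles where all valuations are below one, and coefficient at most one elsewhere. Since $\sum_iq_i\le1$, expected revenue under $\pi_y$ is at most
\[
\alpha c+(1-\alpha)=1-\frac{(1-c)(1-p)^2}{1+(N-2)p}.
\]
The same bound holds for $y\in\{0,1\}$, with $\pi_y$ the point mass at $(y,\dots,y)$. The mixture $\int\pi_y\,d\nu(y)$ has marginal $F$. Integrating the bound and subtracting it from $V_N(F)=\int R\,d\nu$ gives the first inequality in \eqref{egap}.

For $y\in(0,1)$ we have $c<1$ and $0<p<1$. By Bernoulli's inequality,
\[
(1-p)^{N-2}\bigl(1+(N-2)p\bigr)\le(1-p^2)^{N-2}<1,
\]
so the integrand in \eqref{egap} is strictly positive. The shape condition excludes an atom of $F$ at zero, so $\nu(\{0\})=0$. Since $F$ is not a point mass, $\nu(\{1\})<1$. Hence $\nu((0,1))>0$, and the integral is strictly positive. \qed

\end{document}
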